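# Two-variable IF logic is undecidable with one unary predicate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kontinen, Kuusisto, Lohmann and Virtema proved that two-variable independence-friendly logic IF² is undecidable, using several binary relations and unboundedly many unary predicates. We show that equality and a single unary predicate suffice: over every nonempty relational vocabulary, satisfiability is Π⁰₁-complete and finite satisfiability is Σ⁰₁-complete. Without equality, both problems are decidable exactly for monadic vocabularies. We also show that the validity problems of IF² and of two-variable dependence logic D² are many-one equivalent to that of full second-order logic.

## 1. Previous and new results

Kontinen, Kuusisto, Lohmann and Virtema [1] proved that satisfiability and finite satisfiability are NEXPTIME-complete for D², but Π⁰₁-complete and Σ⁰₁-complete, respectively, for IF². Their lower bounds for IF² axiomatize a grid inside the structure. They use equality, one unary predicate per tile, and two binary relations (four in the finite case). They also asked for the complexity of validity in both logics.

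Kontinen, Kuusisto and Virtema [2] extended the NEXPTIME bound to other dependency atoms and proved that validity for D² is undecidable. With unboundedly many variables, validity for dependence logic is as hard as for second-order logic [3].

I know of no earlier undecidability result for IF² over a monadic vocabulary. The comparable results for Henkin quantifiers need many more variables. Over monadic vocabularies, the logic of the two-row Henkin quantifier is decidable [5] and that of the four-row quantifier is undecidable [6]. With twelve rows, equality alone gives undecidability [7].

Our main result is the following. All vocabularies are relational, with symbols of positive arity.

**Theorem 1.** *Over a single unary predicate, and hence over every nonempty vocabulary, satisfiability for IF² is Π⁰₁-complete and finite satisfiability is Σ⁰₁-complete. This holds already for sentences with only two occurrences of universal quantifiers.*

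A structure (A,P) is determined by two cardinals, so it contains no grid to axiomatize. We build the grid inside a team instead. By the translation of IF² into D³ in [1], three-variable dependence logic over one unary predicate has the same two complexities.

Equality is necessary in Theorem 1.

**Theorem 2.** *For equality-free IF², satisfiability and finite satisfiability are decidable over every monadic vocabulary. Over every other vocabulary both are undecidable, even for sentences with a single slashed quantifier.*

Finally, we strengthen the undecidability theorem of [2] to an exact answer to the question from [1].

**Theorem 3.** *Over the vocabulary with countably many unary and binary symbols, the validity problems of D² and IF² are many-one equivalent to the validity problem of full second-order logic.*

By [4], these two problems are therefore Π₂-complete in the Lévy hierarchy. In particular, they lie outside the analytical hierarchy.

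Theorems 1 and 2 settle every combination of vocabulary and equality except the empty vocabulary with equality, which we leave open.

We use the following results on finite sets T of Wang tiles [8, 9]; see also [1, 10].

- T tiles ℕ² iff it tiles ℤ², and this property is Π⁰₁-complete.
- Having a periodic tiling, that is, a tiling of some torus ℤₙ², is Σ⁰₁-complete.
- The sets with a periodic tiling and the sets with no tiling are recursively inseparable.

## 2. Teams as bipartite graphs

We use the syntax and team semantics of [1]. A team with domain {x,y} is a relation X ⊆ A².

A team satisfies a first-order formula iff each of its pairs does. It satisfies φ∧ψ iff it satisfies both conjuncts. It satisfies φ∨ψ iff it is the union of a team satisfying φ and a team satisfying ψ. The quantifier ∃x/W chooses a new value for x as a function of the current values of the variables outside W. The sentence ∀x∀y φ is true iff A² ⊨ φ.

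Two standard facts [1, 3] will be used.

- Satisfaction passes to subteams. In particular, the two parts of a disjunction may be taken disjoint.
- Sentences translate effectively into existential second-order logic. This gives the upper bounds in Theorems 1 and 3. It also implies that a sentence with an infinite model has an uncountable one.

We view X as a bipartite graph. Its *rows* are the first coordinates of its pairs, its *columns* are the second coordinates, and its edges are the pairs. An element occurring both as a row and as a column gives two different vertices.

In Sections 2–5 the vocabulary is {P}, and N abbreviates ¬P. Each vertex has *colour* P or N, so we speak of P-rows, N-columns, and so on. For first-order α put

$$\langle x\rangle\varphi:=\exists x/\{y\}\,\varphi,\qquad \langle y\rangle\varphi:=\exists y/\{x\}\,\varphi,\qquad [\alpha]\varphi:=\neg\alpha\vee\varphi .$$

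First-order formulas are understood in negation normal form, and prefix operators bind more tightly than ∧ and ∨.

We have X ⊨ ⟨x⟩φ iff {(f(a),b) : (a,b)∈X} ⊨ φ for some f: A→A. We call this *renaming* the rows. Rows that receive the same name are merged. Likewise ⟨y⟩ renames columns. Also, X ⊨ [α]φ iff X|α ⊨ φ, where X|α consists of the pairs in X satisfying α.

We need the following formulas.

| Name | Definition | Meaning |
|---|---|---|
| row₁ | ⟨x⟩ x=y | every row has degree at most 1 |
| rowₖ | disjunction of k copies of row₁ | every row has degree at most k |
| mrow | ⟨x⟩(Px ↔ Py) | the neighbours of each row have a single colour |
| one | ∃x/{x,y} x=y | there is at most one column |
| compₖ | ⟨y⟩(row₁ ∧ colₖ) | every connected component has at most k rows |

The formulas colₖ, mcol and comp′ₖ arise from rowₖ, mrow and compₖ by exchanging x and y.

The first four meanings are immediate. In compₖ, the conjunct row₁ forces all columns of a component to receive the same name, and the merged column is adjacent to all rows of that component. Conversely, one can name all columns of each component by one of them.

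We repeatedly use the following observation and its analogue for columns.

**(R)** *If all rows have degree exactly d and pairwise different neighbourhoods, then a renaming of rows whose result satisfies row_d is injective on rows.*

Such a renaming preserves the graph and can change only the colours of the rows.

## 3. Networks

A *network* is a team X such that:

1. every row is adjacent to exactly two P-columns and exactly one N-column;
2. every P-column has degree 2, and every N-column has degree at most 2;
3. every component of X|Py is a finite cycle with at least three rows.

These cycles are the *nodes*. The *length* of a node is its number of rows. The N-columns are the *links*, and two nodes are *adjacent* if a link joins them. The network is *closed* if every link has degree 2. Lengths will serve as labels, in place of the missing unary predicates.

Row colours play no part in this definition. A *copy* of X is its image under an injective renaming of rows. By condition 3, (R) applies to every network with d=3.

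For a set J of lengths, a *J-network* is one whose nodes all have length in J. The network X−J is obtained by deleting the rows of all nodes with length in J. Links to deleted nodes may remain, with degree 1.

A network is *roomy* if it has at most |P| rows and, for each L, its nodes of length L together have at most |N| rows. Roominess passes to copies and to X−J.

### Measuring a length

**Lemma 4.** *For every power of two L≥4 there is a formula len_L with the following property. Let X be a disjoint union of finite cycles, each with at least three rows, and let all rows have colour N. If X ⊨ len_L, then every cycle has exactly L rows. The converse holds if the number of rows is at most min(|P|,|N|).*

*Proof.* Identify P with 0 and N with 1 in 𝔽₂. Put

$$D_y\varphi:=\langle y\rangle\big(\mathrm{col}_2\wedge[Px]\mathrm{mrow}\wedge[Nx\wedge Py]\mathrm{row}_1\wedge[Nx\wedge Ny]\mathrm{row}_1\wedge\varphi\big).$$

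By (R), this operator recolours the columns so that the colour of each row is the sum of the colours of its two neighbours. Under the cardinality assumption every such recolouring is available, since there are as many columns as rows. Define the operator D_x symmetrically, and let

$$\mathrm{len}_L:=\mathrm{comp}_L\wedge\underbrace{D_yD_xD_y\cdots}_{L-1\text{ operators}}(x=x).$$

Consider a cycle with ℓ rows. Number its rows and its columns cyclically, and represent a colouring of either side by an element of 𝔽₂[z]/(z^ℓ−1). Each operator requires the previous colouring to be 1+z times the new one, up to a power of the unit z. The initial colouring is s=(z^ℓ−1)/(z−1). So the required colourings exist iff s lies in the ideal generated by (1+z)^{L−1}.

Let e be the largest power of two dividing ℓ. The root 1 has multiplicity e in z^ℓ−1 and multiplicity e−1 in s. The ideal is generated by the divisor (1+z)^{min(L−1,e)} of z^ℓ−1. It therefore contains s iff L≤e, that is, iff L divides ℓ. The conjunct comp_L says ℓ≤L. ∎

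### Selecting nodes by length

Fix a finite set Λ of powers of two, all at least 4. For L∈Λ and J⊆Λ define

$$\begin{aligned}
M_L\varphi&:=\langle x\rangle\big(\mathrm{row}_3\wedge[Py]\mathrm{mcol}\wedge[Nx\wedge Py]\mathrm{len}_L\wedge\varphi\big),\\
\mathrm{all}_\varnothing&:=(x\ne x),\\
\mathrm{all}_J&:=M_{\max J}[Px]\,\mathrm{all}_{J\setminus\{\max J\}}\qquad(J\neq\varnothing),\\
\mathrm{Mark}_L\varphi&:=M_L\big([Px]\,\mathrm{all}_{\Lambda\setminus\{L\}}\wedge\varphi\big),\\
\mathrm{Del}_J\varphi&:=\mathrm{Mark}_{L_1}[Px]\cdots\mathrm{Mark}_{L_k}[Px]\,\varphi\qquad(J=\{L_1,\dots,L_k\}).
\end{aligned}$$

An *L-marking* of X is a copy whose N-rows are exactly the rows of the nodes of length L. Every roomy network has an L-marking.

**Lemma 5.** *Let X be a network.*

*(a) If X ⊨ all_J, then X is a J-network. The converse holds if X is roomy.*

*Suppose now that X is a Λ-network.*

*(b) If X ⊨ Mark_L φ, then some L-marking of X satisfies φ. The converse holds if X is roomy.*

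*(c) If X ⊨ Del_J φ, then some copy of X−J satisfies φ. If X is roomy and every copy of X−J satisfies φ, then X ⊨ Del_J φ.*

*Proof.* By (R), the renaming in M_L produces a copy. By [Py]mcol, the rows of each node receive a single colour. By Lemma 4, the nodes whose rows receive colour N have length L. Conversely, every L-marking of a roomy network satisfies the first three conjuncts in M_L.

Part (a) follows by induction on |J|. In (b), the additional conjunct says, by (a), that no node of length L has P-rows. Part (c) follows by iterating (b). ∎

### Demanding a neighbour

For L∈Λ and J⊆Λ∖{L} put

$$\begin{aligned}
\zeta_1&:=Ny\wedge\mathrm{mcol},\\
\zeta_2&:=(Nx\vee Py)\wedge[Nx]\langle x\rangle\big([Py]\mathrm{col}_1\wedge[Ny]\mathrm{row}_{L-1}\big),\\
\mathrm{nb}(L,J)&:=\mathrm{Del}_J\,\mathrm{Mark}_L\big([Nx\wedge Ny]\mathrm{col}_1\wedge(\zeta_1\vee\zeta_2)\big).
\end{aligned}$$

**Lemma 6.** *Let X be a closed Λ-network. If X ⊨ nb(L,J), then no link has both ends in nodes of length L, and every node of length L is adjacent to a node with length in J. The converse holds if X is roomy.*

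*Proof.* By Lemma 5, it suffices to evaluate the inner formula on an arbitrary L-marking Y of X−J. Its first conjunct expresses the first assertion. Assuming that assertion, we show that ζ₁∨ζ₂ expresses the second.

Suppose Y=Y₁∪Y₂ with Yᵢ ⊨ ζᵢ. Suppose also that a node v of length L has no neighbour in X with length in J. Then v has L distinct links, and in Y each has its other end at a P-row. The edge at that other end violates Nx∨Py, so it lies in Y₁. By mcol, the edge at v lies in Y₂.

All edges at P-columns also lie in Y₂. Hence [Py]col₁ forces the renaming in ζ₂ to merge all rows of v. The merged row is adjacent to L links, contradicting row_{L−1}.

Conversely, suppose that every node of length L has the required neighbour. Let Y₂ consist of all edges at P-columns, together with the edges from N-rows to links of degree 2 in Y. Let Y₁ be the rest. A column of Y₁ is a link adjacent in Y₁ either only to P-rows or to a single N-row. So Y₁ ⊨ ζ₁.

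In Y₂|Nx, name all rows of each node by one of them. Each P-column then has degree 1. Each merged row has at most L−1 links, because at least one link of its node led to a deleted node. Thus Y₂ ⊨ ζ₂. ∎

## 4. Encoding tilings

Fix a tile set T, and write e₁=(1,0) and e₂=(0,1). Assign distinct powers of two L(t,q)≥8 to the pairs (t,q)∈T×ℤ₄². Let Λ consist of these numbers and 4. A node of length L(t,q) is *proper*, with *tile* t and *position* q. Nodes of length 4 serve as padding.

Let ψ_T be the conjunction of the following formulas.

1. all_Λ and nb(4, Λ∖{4}).
2. For each t and q, the formulas nb(L(t,q),H) and nb(L(t,q),V), where
$$H=\{L(t',q+e_1): t'\text{ fits to the right of }t\},\qquad V=\{L(t',q+e_2): t'\text{ fits above }t\}.$$
3. For each q and all tiles t₀,…,t₄, the formula
$$\mathrm{Del}_{\Lambda\setminus\{L_0,\dots,L_4\}}\ \mathrm{comp}_{L_0+\dots+L_4-1},$$
where L₀=L(t₀,q), L₁=L(t₁,q+e₁), L₂=L(t₂,q+e₂), L₃=L(t₃,q+e₁+e₂) and L₄=L(t₄,q+e₁+e₂).

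**Lemma 7.** *If a nonempty closed network satisfies ψ_T, then T tiles ℕ². If the network is finite, then T has a periodic tiling.*

*Proof.* We apply Lemmas 5 and 6. By item 1, the network is a Λ-network with at least one proper node. By item 2, each proper node u, of position q, has adjacent proper nodes h(u) and v(u). They have positions q+e₁ and q+e₂, and their tiles fit to the right of and above the tile of u.

Suppose hv(u)≠vh(u). Then u, h(u), v(u), hv(u), vh(u) are five distinct nodes forming a connected set. The formula in item 3 for their five tiles excludes this. So h and v commute, and assigning to (i,j) the tile of hⁱvʲ(u) gives a tiling of ℕ².

In the finite case, choose n≥1 with h²ⁿ=hⁿ and v²ⁿ=vⁿ. The tiling that starts from hⁿvⁿ(u) has period n in both directions. ∎

The next formula will help us recognize networks. Put

$$\begin{aligned}
\eta&:=[Py]\mathrm{col}_1\wedge[Nx\wedge Py]\mathrm{row}_1\wedge[Px]\mathrm{mrow},\\
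\beta&:=[Px]\mathrm{col}_1\wedge[Nx]\mathrm{col}_1\wedge[Py]\mathrm{row}_2\wedge[Ny]\mathrm{row}_1\wedge[Py]\mathrm{comp}_{\max\Lambda}\wedge(\eta\vee\eta).
\end{aligned}$$

**Lemma 8.** *If X ⊨ β, every row has degree 3, and every column has degree 2, then X is a closed network.*

*Proof.* The degree conditions in the definition hold, and the components of X|Py are finite cycles whose rows alternate in colour. It remains to exclude a cycle with just two rows a∈P and b∈N and two columns p,p′.

Partition X into X₀ and X₁, both satisfying η. Say the edge from a to its N-column lies in X₀. By [Px]mrow, both (a,p) and (a,p′) lie in X₁. By [Py]col₁, both (b,p) and (b,p′) lie in X₀. This contradicts [Nx∧Py]row₁. ∎

We now construct the intended networks. Suppose T tiles Γ, where Γ is ℤ², or ℤₙ² with n divisible by 4. Build a bipartite graph B as follows.

- For each g∈Γ, with tile t, take a cycle with L=L(t, g mod 4) rows. Call its rows alternately *white* and *black*.
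- For i=1,2, join a white row of the cycle of g to a black row of the cycle of g+eᵢ through a new link column. Use no row twice.
- The cycle of g now has (L−4)/2 unlinked rows of each kind. Take (L−4)/4 new cycles, each with four rows that are alternately white and black. Match their rows with the unlinked rows through new link columns, always joining white to black.

A *placement* of B in (A,P) consists of an injection of its rows into A and an injection of its columns into A. White rows and cycle columns must go into P, and black rows and link columns into N. We identify B with the resulting team.

**Lemma 9.** *Every placement of B satisfies β∧ψ_T. Moreover, the adjacency graph of its nodes is bipartite.*

*Proof.* B is a closed Λ-network in which every link joins nodes of different lengths. It has as many rows as P-columns, and the rows in nodes of any one length have pairwise distinct links. Hence B is roomy, and items 1 and 2 of ψ_T hold by Lemmas 5 and 6.

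After the deletion in item 3, each component lies within a single unit square of Γ. It therefore has at most L₀+L₁+L₂+max(L₃,L₄) rows, so item 3 holds.

In β, only η∨η needs an argument. Each node has an even number of white rows, so label them alternately 0 and 1. For a white row with label i, put its two cycle edges into Xᵢ and its link edge into X₁₋ᵢ. At each P-column, put the black edge into the part not containing the white edge. The two cycle edges of each black row then lie in different parts. Put its link edge into either part. Both parts satisfy η.

Finally, the grid on Γ is bipartite, and each padding node is adjacent to just one node. ∎

## 5. Proof of Theorem 1

It remains to force a nonempty closed network to appear as a team. Since satisfaction passes to subteams, a formula cannot demand edges of the team on which it is evaluated. We therefore use sentences of the form ∀x∀y(δ∨σ). Such a sentence is true iff there is E⊆A² with

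$$E\models\sigma\qquad\text{and}\qquad Z:=A^2\setminus E\models\delta .$$

The condition on Z can force edges into E. Put

$$\delta_0:=\langle y\rangle(Py\wedge x\ne y)\wedge\langle y\rangle(Ny\wedge x\ne y).$$

When P and N are nonempty, Z ⊨ δ₀ iff

**(∗)** every element of A is a column of E that is adjacent to both a P-row and an N-row.

### Finite satisfiability

Let

$$\Phi_T^{\rm fin}:=\exists x\,Px\wedge\exists x\,Nx\wedge\forall x\forall y\Big(\delta_0\vee\big(\beta\wedge\psi_T\wedge\exists y/\{y\}(Py\wedge\mathrm{col}_1)\big)\Big).$$

The formula ∃y/{y}(Py∧col₁) says that the rows of the team inject into P. We claim that this sentence has a finite model iff T has a periodic tiling.

Take a finite model and a witness E, with r_P P-rows and r_N N-rows. By (∗) and β, each element of A is a column adjacent to exactly one row of each colour. Counting edges at P-columns, and using the injection, gives

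$$|P|\le2r_P,\qquad |P|\le2r_N,\qquad r_P+r_N\le|P|.$$

All three are therefore equalities. So r_P=r_N, and every row is adjacent to two P-columns.

Counting edges at N-columns gives |N|≤r_N, and trivially r_N≤|N|. Thus r_P=r_N=|N|, and every row is adjacent to one N-column. Lemmas 8 and 7 give a periodic tiling.

Conversely, a periodic tiling gives a tiling of some ℤₙ² with n divisible by 4. If the resulting graph B has m links, it has m white rows, m black rows and 2m cycle columns. Place it in a structure with |P|=2m and |N|=m. Then E=B satisfies (∗) and has |P| rows. By Lemma 9 it is a witness. This proves the claim.

### Satisfiability

In infinite structures, counting must be replaced by a local argument. Put

$$\begin{aligned}
\iota&:=\exists y/\{y\}\big(\mathrm{col}_1\wedge\exists x/\{x,y\}\,x\ne y\big),\\
\delta_1&:=\langle x\rangle\big(Px\wedge x\ne y\wedge\langle x\rangle(Nx\wedge x\ne y)\big),\\
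\delta_2&:=\exists x/\{x,y\}(Px\wedge x\ne y),\\
\theta&:=(\mathrm{one}\vee\mathrm{col}_1)\wedge[Nx]\mathrm{mrow}\wedge[Px]\mathrm{comp}'_3,\\
\sigma&:=(\theta\vee\theta)\wedge\big(\mathrm{one}\vee(\beta\wedge\psi_T)\big),\\
\Phi_T&:=\exists x\,Px\wedge\exists x\,Nx\wedge\forall x\forall y\Big(\iota\wedge\big((\delta_0\wedge\delta_1\wedge\delta_2)\vee\sigma\big)\Big).
\end{aligned}$$

On A², the formula ι says that some injection A→A is not surjective, that is, that A is infinite. We claim that Φ_T is satisfiable iff T tiles ℕ².

**From a model to a tiling.** If Φ_T has a model, it has an uncountable one. Take a witness E in it, with complement Z.

*Step 1: removing a full column.* By δ₂ there is c∈P with A×{c}⊆E. The formula β bounds column degrees by 2. So in the split for one∨(β∧ψ_T), the single column of the first part must be c. Consequently

$$X:=E\setminus(A\times\{c\})\ \models\ \beta\wedge\psi_T .$$

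By (∗), every element other than c is a column of X adjacent to exactly one row of each colour. All degrees in X are at most 3, so its components are countable. There are thus uncountably many of them.

Rows of E have finite degree, so every element of A is a row of Z. Hence δ₁ gives functions f,g: A→A such that, for every a∈A,

$$f(a)\in P,\qquad g(f(a))\in N,\qquad (a,f(a))\in E,\qquad (a,g(f(a)))\in E. \tag{1}$$

*Step 2: choosing a component.* Partition E into E₀ and E₁, both satisfying θ. Let F consist of the following columns:

- g(c);
- every column of degree greater than 1 in E₀ or in E₁;
- every column in the component of the column c in E₀|Px or in E₁|Px.

By θ, the set F is finite. Choose a component C of X with no column in F.

Let a be a row of C. By (1), it is adjacent to the N-column g(f(a)), which belongs to C. Since g(c)∈F, we have f(a)≠c. So f(a) is a P-column of C adjacent to a.

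*Step 3: f is injective on the rows of C.* Suppose that f(a)=f(b)=p for distinct rows a,b. They are the two neighbours of p, say a∈P and b∈N. By (1), both are also adjacent to the N-column n=g(p).

By [Nx]mrow, the edges (b,p) and (b,n) lie in different parts Eᵢ. Since p,n∉F, the two edges at p lie in different parts, and so do the two edges at n. It follows that (a,p) and (a,n) lie in different parts. One of them therefore lies in the same part as (a,c). This puts p or n into F, a contradiction.

*Step 4: C is a closed network.* Let K be a component of C|Py. It is finite by β; say it has r rows and s columns. The injection f gives r≤s. Each column of K has degree 2 and each row has degree at most 2, so 2s≤2r. Hence every row of K has degree exactly 2.

Thus every row of C has degree 3, and every column has degree 2. As a subteam of X, C satisfies β∧ψ_T. By Lemmas 8 and 7, T tiles ℕ².

**From a tiling to a model.** Build B from a tiling of ℤ². Let P and N be countably infinite, and fix c∈P. Place B so that the white rows fill P, the black rows fill N, the cycle columns fill P∖{c}, and the links fill N. Put E=B∪(A×{c}).

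The complement of E satisfies δ₀ and δ₂. For δ₁, orient every cycle and let f(a) be the column following the row a. Since f is injective, we can define g(f(a)) to be the link of a. Then (1) holds, which gives δ₁.

By Lemma 9, E ⊨ one∨(β∧ψ_T). For θ∨θ, label the nodes 0 and 1 so that adjacent nodes have different labels. In a node with label i, distribute the edges as follows.

| Row | Two cycle edges | Link edge | Edge to c |
|---|---|---|---|
| white | Eᵢ | Eᵢ | E₁₋ᵢ |
| black | E₁₋ᵢ | Eᵢ | E₁₋ᵢ |

Every column other than c has one edge in each part. In each part, the neighbours of a black row have a single colour. The components of Eᵢ|Px are stars with one row and three columns, together with a star centred at c. So both parts satisfy θ, and Φ_T is true.

Both sentences are computable from T and contain exactly two universal quantifiers. For any other nonempty vocabulary, replace P(x) by R(x,…,x) for one of its symbols R. This proves Theorem 1. ∎

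## 6. Proof of Theorem 2

**Monadic vocabularies.** This half follows by Skolemization. For terms s,t define a first-order formula φ\*(s,t) as follows. In literals, substitute s,t for x,y. Let the translation commute with ∧ and ∨, and put (∀xφ)\*(s,t)=∀z φ\*(z,t) with z fresh. Finally put

$$(\exists x/W\,\varphi)^*(s,t)=\begin{cases}\varphi^*(f(s),t)&\text{if }W=\{y\},\\ \varphi^*(d,t)&\text{if }W=\{x,y\},\\ \varphi^*(f(t),t)&\text{if }y\notin W,\end{cases}$$

with a fresh unary function f or constant d for each occurrence. Quantifiers on y are treated symmetrically.

By induction, X ⊨ φ iff some interpretation of the new symbols makes φ\*(a,b) true for all (a,b)∈X. For W=∅ this uses closure under subteams: it suffices to keep one new value of x for each value of y.

A sentence φ is true iff A² ⊨ φ [1]. Its models are therefore the reducts of the models of ∀u∀v φ\*(u,v). Constants can be replaced by outer existential quantifiers. By the Löb–Gurevich theorem, equality-free first-order logic with unary predicates and unary functions is decidable and has the finite model property [10, Chapter 6]. Both problems are thus decidable.

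**Other vocabularies.** It suffices to treat one binary symbol R, since a symbol of higher arity can be used as R(x,y,…,y). Define two-variable first-order formulas

$$\begin{aligned}
h_0(x)&:=\forall y\,\neg R(x,y),\\
h_{i+1}(x)&:=\neg R(x,x)\wedge\exists y(R(x,y)\wedge h_i(y)),\\
Q_i(x)&:=R(x,x)\wedge\exists y(R(x,y)\wedge h_i(y)),\\
S(x,y)&:=R(x,x)\wedge R(y,y)\wedge R(x,y)\wedge\neg R(y,x).
\end{aligned}$$

Number the pairs (tile, position) in T×ℤ₄² by 0,…,k. An equality-free two-variable first-order sentence can say the following.

- Some element has an R-loop, and every such element satisfies exactly one of Q₀,…,Q_k.
- Every such element, of position q, has S-successors of positions q+e₁ and q+e₂.
- Every S-edge changes the position by e₁ or e₂, and its tiles fit in that direction.

Conjoin ∀x∀y [S(x,y)]⟨x⟩S(y,x), which is the join formula of [1]. It asserts that there is a function f such that S(a,b) implies S(b,f(a)).

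In a model, choose γ(0,0) with a loop, and choose γ(i,0) and γ(0,j) by following successors in the two directions. Put γ(i+1,j+1)=f(γ(i,j)). A common successor of elements of positions q+e₁ and q+e₂ must have position q+e₁+e₂. By induction on i+j, the elements γ(i+1,j) and γ(i,j+1) are successors of γ(i,j) in directions e₁ and e₂. So T tiles ℕ².

Conversely, suppose T tiles ℤₙ², with n divisible by 4. Add new elements d₀,…,d_k with R-edges from dᵢ₊₁ to dᵢ. Give each torus point g an R-edge to itself, to g+e₁, to g+e₂, and to the dᵢ that codes its tile and position. Then hᵢ defines {dᵢ}, and we have a finite model, with f(g)=g+e₁+e₂. Recursive inseparability shows that both problems are undecidable. ∎

## 7. Proof of Theorem 3

D² has ordinary quantifiers and dependence atoms. The atom dep(x,y) says that x determines y in the team, and dep(y) says that y is constant. Since D² translates effectively into IF² [1], it suffices to reduce second-order satisfiability to non-validity in D².

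### A normal form

We first recall the classical reduction to one universal set quantifier [11]. Take a relational second-order sentence, with its non-logical symbols existentially quantified and all arities at most k. Introduce disjoint sorts D, D₁,…,D_k and C, binary projection relations, and a binary membership relation.

First-order axioms say that D is nonempty and that the projections identify D_j with Dʲ. One universal set quantifier says that every subset of D₁∪…∪D_k is the set of members of some element of C. Relativize the individual quantifiers to D, and replace the relation quantifiers by quantifiers over C. This computes an equisatisfiable sentence

$$\Phi=\forall Y\,Q_1z_1\cdots Q_nz_n\,\chi .$$

Here Y is unary, each Qᵢ is ∀ or ∃, all relations are at most binary, and χ is built from literals by ∧ and ∨.

### Describing a winning strategy

Add unary symbols U, K, W₀,…,Wₙ, and a unary symbol T_λ for each literal λ of χ. Add binary symbols Ch, V₁,…,Vₙ, In, Out, Pos, Neg and G. Write W=W₀∪…∪Wₙ.

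The set U will carry a model of Φ, and Wᵢ will consist of positions after i moves of its evaluation game. Consider four groups of conditions.

**(A)** The following statements, which together form a two-variable first-order sentence.

- U, K, W₀,…,Wₙ are nonempty and partition the universe.
- Ch⊆⋃ᵢ(Wᵢ₋₁×Wᵢ); V_j, In, Out⊆W×U; Pos, Neg⊆K×U; and G⊆W₀×K.
- Every u∈U has a Pos-predecessor and a Neg-predecessor.
- If Qᵢ=∃, every w∈Wᵢ₋₁ has a Ch-successor that has a Vᵢ-successor.
- Every w∈Wₙ satisfies χ with each λ replaced by T_λ(w).
- If T_λ(w) and Vᵢ(w,u), then ¬Out(w,u) when λ is Y(zᵢ), and ¬In(w,u) when λ is ¬Y(zᵢ).

**(B)** For all w∈W, u∈U and z:

$$\begin{aligned}
Ch(w,z)\wedge S(w,u)&\to S(z,u)\qquad(S\in\{V_1,\dots,V_n,In,Out\}),\\
G(w,z)\wedge Pos(z,u)&\to In(w,u),\\
G(w,z)\wedge Neg(z,u)&\to Out(w,u),\\
T_\lambda(w)\wedge V_i(w,u)\wedge V_j(w,z)&\to\lambda(u,z).
\end{aligned}$$

The last line is imposed for each literal λ(zᵢ,z_j) not involving Y, where i=j is allowed.

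**(C)** If Qᵢ=∀, then for all w∈Wᵢ₋₁ and u∈U there is z with Ch(w,z) and Vᵢ(z,u).

**(D)** The following D² sentence is false:

$$\Delta:=\forall x\,[W_0x]\,\exists y\Big(Ky\wedge\neg G(x,y)\wedge\exists x\big((Pos(y,x)\vee Neg(y,x))\wedge\mathrm{dep}(x,y)\big)\Big).$$

This sentence is a propositional satisfiability condition, with W₀ as the clauses and K as the literals. Encodings of satisfiability by dependence atoms go back to [12].

**Lemma 10.** *Φ is satisfiable iff some structure satisfies (A)–(D).*

*Proof.* Suppose Φ has a model with universe U. Let Wᵢ consist of the tuples (Y,u₁,…,uᵢ), with Y⊆U, that make Qᵢ₊₁zᵢ₊₁⋯Qₙzₙ χ true. Thus W₀ is the power set of U.

Let Ch be extension by one coordinate, and let V_j give the coordinate u_j when it is present. Let In and Out give the members of Y and of U∖Y. Let T_λ record the truth of λ on Wₙ. Put K=U×{0,1}, with Pos((u,1),u) and Neg((u,0),u). Let G relate Y∈W₀ to (u,1) for u∈Y and to (u,0) for u∉Y. Conditions (A)–(C) hold.

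Suppose Δ were true. By dep(x,y), the values chosen for y would include at most one of (u,0) and (u,1) for each u. Let Y be the set of u for which (u,1) is chosen. Then Y is G-related to every chosen value. This contradicts the choice made at x=Y, so (D) holds.

Conversely, assume (A)–(D) and let Y⊆U. For u∈U, choose a Pos-predecessor k(u) if u∈Y, and a Neg-predecessor k(u) otherwise.

Suppose every w∈W₀ had some u_w∈U with ¬G(w,k(u_w)). Choosing y=k(u_w) and then x=u_w would verify Δ. So some w₀∈W₀ is G-related to every k(u). By (B), In(w₀,u) holds for all u∈Y, and Out(w₀,u) holds for all u∈U∖Y.

Play the evaluation game for Q₁z₁⋯Qₙzₙ χ on (U,Y). At move i we obtain wᵢ∈Wᵢ and uᵢ∈U with Ch(wᵢ₋₁,wᵢ) and Vᵢ(wᵢ,uᵢ). For an existential move, (A) supplies both. For a universal move, the opponent chooses uᵢ and (C) supplies wᵢ.

By (B), wₙ inherits all the In and Out edges of w₀, and V_j(wₙ,u_j) holds for every j. By the last clauses of (A) and (B), every literal λ with T_λ(wₙ) is true of Y,u₁,…,uₙ. Hence χ is true. As Y was arbitrary, the structure induced on U satisfies Φ. ∎

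### Expressing failure in D²

Assume (A), and abbreviate ∃y(dep(y)∧φ) by ∃ᶜy φ. Condition (C) fails for i exactly when

$$\forall x\Big(\exists^c y\,(W_{i-1}y\wedge\neg Ch(y,x))\ \vee\ \exists^c y\,(Uy\wedge\neg V_i(x,y))\Big). \tag{2}$$

The failure of each implication in (B) has the form

$$\exists w\in W\ \exists u\in U\ \exists z\ \big(\alpha_1(w,u)\wedge\alpha_2(w,z)\wedge\alpha_3(u,z)\big)$$

with quantifier-free α₁, α₂, α₃. This is equivalent to

$$\forall x\big(\rho_0\vee(\rho_1\wedge\rho_2)\big), \tag{3}$$

where

$$\begin{aligned}
\rho_0&:=\exists^c y\,(Wy\wedge x\ne y)\wedge\exists^c y\,(Uy\wedge x\ne y),\\
\rho_1&:=\exists^c y\,\big((Wx\wedge\alpha_1(x,y))\vee(Ux\wedge x=y)\big),\\
\rho_2&:=\exists^c y\,\big((Wx\wedge\alpha_2(x,y))\vee(Ux\wedge\alpha_3(x,y))\big).
\end{aligned}$$

Indeed, a set of x-values satisfying ρ₀ omits some w∈W and some u∈U, so the other part of the split contains both. The constant in ρ₁ must then be u, which gives α₁(w,u). The constant in ρ₂ is the required z. Conversely, given w, u and z, take {w,u} as the second part.

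Let Ψ be the disjunction of the negation of (A), all sentences (2) and (3), and Δ. A disjunction of sentences is true iff one of its disjuncts is true. So Ψ is false exactly in the structures satisfying (A)–(D). By Lemma 10, Φ is satisfiable iff the D² sentence Ψ is not valid. This proves Theorem 3. ∎
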